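\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\Lam}{\mathbf{\Lambda}}
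\newcommand{\Fut}{\mathbf{Fut}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vphi}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of the YTD correspondence for $g$-solitons]{A short proof of the Yau-Tian-Donaldson correspondence for generalized K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
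Let $(X,D+\Theta)$ be a klt log Fano pair twisted by a positive current, with a torus action and a positive weight $g$ on its moment polytope. Han and Li proved that it carries a K\"ahler-Ricci $g$-soliton exactly when it is equivariantly uniformly $g$-Ding-stable, and that special test configurations suffice if $\Theta$ comes from a linear system. We give a short proof of all parts of this theorem. Stability is rewritten as a lower bound for the $\bfL$-functional by a monotone functional, so that only one-sided comparisons of metrics are needed. The uniqueness theorem behind the converse is deduced from positivity of direct images alone. The Mabuchi functional and the valuative criterion for stability are not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper is about the Monge-Amp\`ere equation
\begin{equation}\label{eq-soliton}
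g(\bfm_\vphi)\frac{(\ddc\vphi)^n}{n!}=e^{-\vphi-\psi}
\end{equation}
on a log Fano variety. Here $\bfm_\vphi$ is the moment map of a torus action, $g$ is a positive weight and $\Theta=\ddc\psi$ is a positive current. Constant, exponential and affine weights give twisted K\"ahler-Einstein metrics, K\"ahler-Ricci solitons and Mabuchi solitons. The Yau-Tian-Donaldson (YTD) conjecture asks for an algebraic criterion for solvability. For Fano manifolds such criteria were obtained in \cite{CDS15,Tia15,DS16}, and by a variational method in \cite{BBJ21}. That method was extended to singular varieties in \cite{LTW22} and to singular varieties with automorphisms in \cite{Li22}. Han and Li \cite{HL23} treated \eqref{eq-soliton} in general, in the pluripotential framework of Berman-Witt Nystr\"om \cite{BW14}.

Shorter existence proofs have since been found by Zhang \cite{Zha24} for manifolds and by Darvas-Zhang \cite{DZ24,DZ26} for klt pairs. They start from the valuative condition $\delta>1$, which leaves out the case with automorphisms. Our purpose is to give a short proof of the whole theorem of Han and Li, starting from test configurations and allowing singularities, automorphisms, weights and arbitrary klt twists.

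We first fix the data. Let $X$ be a normal projective variety of dimension $n$ and $D$ an effective $\bQ$-divisor with $K_X+D$ $\bQ$-Cartier. Let $e^{-\psi}$ be a psh metric on a $\bQ$-line bundle $B$, put $\Theta=\ddc\psi$, and assume that $L=-(K_X+D)-B$ is ample. A metric $e^{-\vphi}$ on $L$ defines a measure $\mu_\vphi=e^{-\vphi-\psi}$ on $X$. We assume that $(X,D+\Theta)$ is klt: for smooth $\vphi$, the lift of $\mu_\vphi$ to a log resolution has $L^p$ density for some $p>1$. Let $T$ be a compact torus such that $T_\bC$ acts on $(X,D)$ and on $B$, with $\psi$ invariant under $T$. Let $g>0$ be a smooth function on the moment polytope of $L$. Denote the left side of \eqref{eq-soliton} by $\MA_g(\vphi)$, and scale $g$ so that it has mass one. A \emph{$g$-soliton} on $\bX=(X,D+\Theta,T)$ is a $T$-invariant psh metric of finite energy with $\MA_g(\vphi)=\mu_\vphi$.

\begin{definition}
Let $\aut_T$ be the Lie algebra of holomorphic vector fields $\xi$ on $(X,D)$ that commute with $T$ and satisfy $\iota_\xi\Theta=0$. Let $\Aut_T$ be the connected group it generates. A \emph{maximal torus} of $\Aut_T$ is a connected subgroup whose Lie algebra is maximal among the commutative complex subalgebras consisting of semisimple vector fields.
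\end{definition}

Throughout, $\bG=K_\bC$ is a connected reductive subgroup of $\Aut_T$, with $K$ compact. We write $\bT$ for the identity component of its center, and $N_\bR=\mathrm{Hom}(\bC^*,\bT)\otimes\bR$. Test configurations are semiample, and \emph{equivariant} means $(T_\bC\times\bG)$-equivariant. As in \cite{HL23}, a test configuration is \emph{special} if it is ample and its central fibre is a normal variety. The invariants in the next definition are recalled in Section \ref{sec-NA}.

\begin{definition}
$\bX$ is \emph{$\bG$-uniformly $g$-Ding-stable} if, for some $\gamma>0$, all equivariant test configurations $\phi$ satisfy
\begin{equation}\label{eq-stable}
\bfD^\NA(\phi)\ge\gamma\,\bfJ^\NA_{g,\bT}(\phi).
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.7]{HL23}}]\label{thm-main}
Let $\bX$ and $\bG$ be as above.
\begin{enumerate}
\item[(i)] If $\bX$ is $\bG$-uniformly $g$-Ding-stable, then it has a $g$-soliton.
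\item[(ii)] If $\bX$ has a $g$-soliton and $\bG$ contains a maximal torus of $\Aut_T$, then $\bX$ is $\bG$-uniformly $g$-Ding-stable.
\item[(iii)] Suppose that $\psi=\frac1q\log\sum_j|e_j|^2$ with $e_j\in H^0(X,qB)$. If \eqref{eq-stable} holds with some $\gamma>0$ for all equivariant special test configurations, then $\bX$ is $\bG$-uniformly $g$-Ding-stable.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) needs no genericity assumption on the $e_j$. In \cite{HL23} the group $\Aut_T$ is treated as an algebraic group, and its maximal tori are then the usual ones. For some singular currents $\Aut_T$ is not algebraic. Section \ref{sec-example} shows that stability then fails for every $\bG$, so our definition of a maximal torus omits no case in which (ii) can hold.
\end{remark}

The proof rests on three observations. The first is that, once the Futaki invariant vanishes, coercivity and stability both compare $\bfL$ with
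\[
\bfF_\gamma(\vphi)=(1-\gamma)\bfE_g(\vphi)+\gamma\inf_{\sigma\in\bT}\sup_X(\sigma^*\vphi-\vphi_\circ),
\]
where $\vphi_\circ$ is a reference metric, and that $\bfF_\gamma$ is \emph{increasing} in $\vphi$. A normalization modulo $\bT$ therefore survives truncation, passage to geodesics and weak limits. In \cite{Li22,HL23} it is preserved by strong convergence, which is obtained from convexity of the Mabuchi functional on a singular variety. Monotonicity also reduces (iii) to the construction of one log canonical model, with no intersection numbers to compute.

The second is that a Lipschitz ray can be approximated by test configurations of $(X,L)$ itself. Demailly approximation on a resolution makes an error along a fixed divisor, and the linear lower bound of the ray cuts this error off. So we do not perturb the pair or the polarization, and we need neither weighted volumes nor a valuative form of stability.

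The third concerns the uniqueness of solitons, on which (ii) depends. If $\bfL$ is constant along a psh path, differentiating Berndtsson's inequality shows that the $L^2$ norms on $H^0(X,mL)$ are seminegatively curved. They are also semipositively curved, hence flat, and parallel transport is the required automorphism. No regularization of $\Theta$ is involved.

The remaining ideas come from earlier work. The scheme of destabilizing rays and multiplier ideals is that of \cite{BBJ21}, and the use of a K\"ahler current on a resolution goes back to \cite{LTW22}. The construction of the ray from the Ding functional alone, and the computation of the slope of $\bfL$ through the Legendre transform of \cite{RW14}, follow \cite{DZ24}; see also \cite{DXZ23}. Working modulo the center is due to Hisamoto \cite{His16}, and the passage from uniqueness to coercivity to Darvas-Rubinstein \cite{DR17}. The uniqueness theorem is Berndtsson's \cite{Ber15}. It was extended to log Fano pairs in \cite{BBEGZ19}, and recently to twisted currents in big classes in \cite{LSWZ26}. That flat direct images produce automorphisms or trivializations is known in other settings, see \cite[\S9]{Ber15} and \cite{CH19}. Reductions to special test configurations originate in \cite{LX14,Fuj19,BLZ22}. Ours uses the tie-breaking of \cite{Xu14} and is close in spirit to \cite{BLX22,Zhu21}.

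The paper is organized as follows. Section \ref{sec-functionals} lists the general analytic results that we quote and draws two consequences. Section \ref{sec-coercive} proves uniqueness and relates solitons to coercivity. Section \ref{sec-NA} contains the slope formulas. Parts (i) and (ii) are proved in Section \ref{sec-YTD}, and part (iii) in Section \ref{sec-special}. Section \ref{sec-example} is not needed for the proof. From \cite{HL23} we take only definitions.

\section{Functionals and their convexity}\label{sec-functionals}

\subsection{Notation}
Put $R_m=H^0(X,mL)$. The degrees $m,k$ are always multiples of a fixed, sufficiently divisible $m_0$, so that $m_0L$ is very ample and linearized and $R_{m_0}$ generates $\bigoplus_m R_m$. Fix a $T\times K$-invariant Fubini-Study metric $\vphi_\circ$ such that $\mu_\circ=\mu_{\vphi_\circ}$ has mass one. We always write
\[
u=\vphi-\vphi_\circ,\qquad u_t=\vphi_t-\vphi_\circ,
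\]
and $|s|$ denotes the pointwise norm of $s\in R_m$ with respect to $\vphi_\circ$. Fix an equivariant log resolution $\pi:Y\to X$ of $(X,D)$ and a $T\times K$-invariant smooth volume form $dV$ of mass one on $Y$. Sections and psh metrics are identified with their pullbacks to $Y$.

By Nadel vanishing $H^1(X,\mcO_X)=0$, so each $\xi\in\aut_T$ lifts to $L$ and $B$. Since $\iota_\xi\Theta=0$, the function $\xi(\psi)$ is constant, and exactly one lift has $\xi(\psi)=0$. We always use this \emph{canonical lift}. By its uniqueness it commutes with $T$. Thus $\Aut_T$ acts on metrics, and
\begin{equation}\label{eq-equiv}
\mu_{\sigma^*\vphi}=\sigma^*\mu_\vphi,\qquad \MA_g(\sigma^*\vphi)=\sigma^*\MA_g(\vphi).
\end{equation}

Let $\mcE^1_T$ and $\mcE^1_{T\times K}$ be the spaces of invariant psh metrics of finite energy, with the $L^1$ topology. The energy $\bfE_g$ is determined by $\bfE_g(\vphi_\circ)=0$ and
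\begin{equation}\label{eq-E}
\bfE_g(\vphi)-\bfE_g(\vphi')=\int_0^1\!\!\int_X(\vphi-\vphi')\,\MA_g(t\vphi+(1-t)\vphi')\,dt .
\end{equation}
Set
\[
\bfL(\vphi)=-\log\int_X e^{-u}d\mu_\circ,\qquad \bfD=\bfL-\bfE_g,\qquad \Lam(\vphi)=\sup_X u .
\]

A \emph{psh path} over an open set $S\subset\bC$ is a family $\{\vphi_z\}_{z\in S}$ of bounded metrics that is psh on $X\times S$ and continuous in $z$ for the sup norm. A sup-norm continuous family $\{\vphi_t\}$ over an interval is a psh path if $\{\vphi_{\re z}\}$ is one over the open strip. It is then convex in $t$. A \emph{ray} is a psh path over $[0,\infty)$ such that $|\vphi_t-\vphi_{t'}|\le b|t-t'|$ for some constant $b$.

\subsection{Quoted results}
We use the following basic pluripotential theory. The statements involving $g$ are from \cite[\S2]{BW14}. For the others see \cite[\S1]{BBEGZ19} and \cite[\S2]{Ber15}.
\begin{enumerate}
\item[(P1)] On $\mcE^1_T$, $\MA_g(\vphi)$ is a probability measure, uniformly comparable with $(\ddc\vphi)^n$. The functional $\bfE_g$ is well defined, concave and upper semicontinuous. By \eqref{eq-E} it is increasing, commutes with adding constants, and satisfies $\bfE_g\le\Lam$. Like the unweighted energy, it is continuous along monotone sequences.
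\item[(P2)] If $f$ is continuous and $T$-invariant and $P$ denotes the psh envelope, then $\frac{d}{dt}\big|_{t=0}\bfE_g(P(\vphi+tf))=\int f\,\MA_g(\vphi)$.
\item[(P3)] Bounded psh metrics $\vphi,\vphi'$ are joined by a largest psh path over $[0,r]$, the \emph{geodesic}. It has Lipschitz constant $\sup|\vphi-\vphi'|/r$ and inherits the symmetries of its endpoints. If $\vphi'\le\vphi$, it lies between them. The functional $\bfE_g$ is convex along $T$-invariant psh paths and affine along $T$-invariant geodesics.
\item[(P4)] $\Lam$ is continuous, and $\Lam(\vphi)-\int u\,dV$ is uniformly bounded on all psh metrics. The sets $\{\Lam=0,\ \bfE_g\ge-C\}$ are compact. On them, $\vphi\mapsto e^{-u}\in L^p(\mu_\circ)$ is continuous for every $p<\infty$. A finite energy metric is bounded if its Monge-Amp\`ere measure has $L^p$ density on $Y$ for some $p>1$.
\end{enumerate}

We also quote three general theorems on psh functions. For bounded $\vphi$ and $m\ge0$, let
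\[
H_\vphi(s)=\int_X|s|^2e^{-mu}d\mu_\vphi,\qquad s\in R_m,
\]
and let $H^*_\vphi$ be the dual Hermitian form on $R_m^*$.

\begin{theorem}[Positivity of direct images \cite{BP08,PT18,HPS18}]\label{thm-BP}
If $\{\vphi_z\}$ is a psh path and $z\mapsto f_z\in R_m^*$ is holomorphic, then $\log H^*_{\vphi_z}(f_z)$ is subharmonic. In particular, taking $m=0$, the function $\bfL(\vphi_z)$ is subharmonic.
\end{theorem}

The references state this for the $L^2$ sections of $K_Y+M$, where $M$ carries a psh metric over $Y\times S$. To match the two forms, write $K_Y+D_Y=\pi^*(K_X+D)$ and let $E_Y=\lceil -D_Y\rceil$, an effective exceptional divisor. Take
\[
M=m\pi^*L+E_Y-K_Y\sim_\bQ(m+1)\pi^*L+\pi^*B+(D_Y+E_Y),
\]
with the metric given by $(m+1)\vphi_z+\psi$ and the effective divisor $D_Y+E_Y$. Then $H^0(K_Y+M)=R_m$, every section is $L^2$ by the klt condition, and the $L^2$ form is $H_{\vphi_z}$.

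\begin{theorem}[Extension from a point \cite{OT87,Dem12}]\label{thm-OT}
There are a very ample line bundle $M_0$ on $Y$, with a smooth metric $h_0$, and a constant $C$ with the following property. If $(M,h)$ is a line bundle with a psh metric that is finite at $y\in Y$, then some $s\in H^0(M+M_0)$ has $|s(y)|_{hh_0}=1$ and $\int_Y|s|^2_{hh_0}dV\le C$.
\end{theorem}

For a prime divisor $F$ over $X$, let $\ord_F(u)$ be the generic Lelong number of $u$ along $F$, normalized by $\ord_F(\log|s|^2)=\ord_F(s)$. Put $A(F)=A_{(X,D)}(F)-\ord_F(\psi)$, where $A_{(X,D)}$ is the log discrepancy. A \emph{valuation} means $v=\alpha\,\ord_F$ with $\alpha\ge0$, and $A(v)=\alpha A(F)$.

\begin{theorem}[Integrability {\cite[Appendix B]{BBJ21}, \cite[\S2.2]{DZ24}}]\label{thm-val}
For every quasi-psh function $u$ on $Y$,
\[
\sup\{\theta>0:\ e^{-\theta u}\in L^1(\mu_\circ)\}=\inf_F\frac{A(F)}{\ord_F(u)} .
\]
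\end{theorem}

\subsection{Two standard consequences}

\begin{lemma}[cf.\ \cite{BW14}]\label{lem-min}
A minimizer of $\bfD$ on $\mcE^1_{T\times K}$ with $\bfL=0$ is a $g$-soliton. Every $g$-soliton is bounded, has $\bfL=0$, and minimizes $\bfD$ on $\mcE^1_T$.
\end{lemma}

\begin{proof}
Let $\vphi$ be such a minimizer and let $f$ be continuous and $T\times K$-invariant. The function $\bfL(\vphi+tf)-\bfE_g(P(\vphi+tf))$ is at least $\bfD(P(\vphi+tf))$, so it is minimal at $t=0$. By (P2), $\int f\,d\mu_\vphi=\int f\,\MA_g(\vphi)$. Both measures are invariant, so they are equal.

Let $\vphi$ be a $g$-soliton. It has $\bfL(\vphi)=0$ by (P1) and is bounded by (P4). Let $\vphi_t$ be the geodesic from $\vphi$ to a bounded $\vphi'\in\mcE^1_T$. Concavity of $\bfE_g$ gives
\[
\bfE_g(\vphi_t)-\bfE_g(\vphi)\le\int(\vphi_t-\vphi)\,d\mu_\vphi=\bfL(\vphi_t)+O(t^2).
\]
The convex function $\bfD(\vphi_t)$ thus has nonnegative derivative at $0$, and $\bfD(\vphi')\ge\bfD(\vphi)$. A general $\vphi'$ is a decreasing limit of bounded ones.
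\end{proof}

The next lemma is a Moser-Trudinger inequality, proved by the method of \cite{BB22}.

\begin{lemma}\label{lem-MT}
There are $a,C>0$ such that $\int e^{-2u}d\mu_\circ\le Ce^{-a\bfE_g(\vphi)}$ for all $\vphi\in\mcE^1_T$ with $\Lam(\vphi)=0$.
\end{lemma}

\begin{proof}
We may assume that $\vphi$ is bounded. Let $r=\max\{1,-\bfE_g(\vphi)\}$ and let $\{\vphi_t\}_{0\le t\le r}$ be the geodesic from $\vphi_\circ$ to $\vphi$. Then $\Lam(\vphi_1)=0$ and $\bfE_g(\vphi_1)\ge-1$. By (P4), $H_{\vphi_1}\le e^aH_{\vphi_\circ}$ on $R_{m_0}$ for a uniform $a>0$. The logarithms of the dual norms are convex in $t$, so $H_\vphi\le e^{ar}H_{\vphi_\circ}$. Sum this over a basis of $R_{m_0}$ and use $e^{-2u}\le e^{-(m_0+1)u}$.
\end{proof}

\subsection{The monotone functional}
By \eqref{eq-equiv} and \eqref{eq-E}, $\bfL$ is $\Aut_T$-invariant, and
\[
\Fut(\sigma):=\bfD(\sigma^*\vphi)-\bfD(\vphi)=\bfE_g(\vphi)-\bfE_g(\sigma^*\vphi)
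\]
does not depend on $\vphi$. It is a homomorphism $\Aut_T\to\bR$. For $\xi\in N_\bR$ let $\sigma_{t\xi}\in\bT$ be the real flow of $\xi$, and put $\theta_\xi=\frac{d}{dt}\big|_{t=0}\sigma_{t\xi}^*\vphi_\circ$. Then $\Fut(\sigma_\xi)=-\int\theta_\xi\,\MA_g(\vphi_\circ)$.

Suppose that $\Fut|_\bT=0$. For $\xi\ne0$ the function $\theta_\xi$ is nonconstant with mean zero. As $\sigma_{t\xi}^*\vphi_\circ$ is convex in $t$, there is $\kappa>0$ with
\begin{equation}\label{eq-kappa}
\Lam(\sigma_\xi^*\vphi_\circ)\ge\max_X\theta_\xi\ge\kappa|\xi|,\qquad \xi\in N_\bR .
\end{equation}
For $0<\gamma<1$ and $\vphi\in\mcE^1_{T\times K}$ define
\[
\Lam_\bT(\vphi)=\inf_{\xi\in N_\bR}\Lam(\sigma_\xi^*\vphi)\ \ge\bfE_g(\vphi),\qquad
\bfF_\gamma=(1-\gamma)\bfE_g+\gamma\Lam_\bT .
\]
Both functionals are increasing, $\bT$-invariant, and commute with adding constants. We call $\vphi$ \emph{normalized} if $\Lam(\vphi)=0$ and $\Lam_\bT(\vphi)\ge-1$. Any $\vphi\in\mcE^1_{T\times K}$ can be normalized by an element of $\bT$ and a constant. This changes neither $\bfD$ nor $\bfL-\bfF_\gamma$.

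\section{Uniqueness, existence and coercivity}\label{sec-coercive}

\subsection{Flat norms and uniqueness}

\begin{proposition}\label{prop-flat}
Let $\{\vphi_t\}_{0\le t\le1}$ be a $T$-invariant psh path with $\bfL(\vphi_t)=0$ for all $t$. Then $\vphi_t=\sigma_t^*\vphi_0$, where $\sigma_t$ is the flow of some $\xi\in\aut_T$. This $\xi$ acts on $R_{m_0}$ as the unique $H_{\vphi_0}$-self-adjoint operator $Q$ with $H_{\vphi_1}(s)=H_{\vphi_0}(e^{-Q}s)$.
\end{proposition}

\begin{proof}
For $0\le\re z\le1$ write $\vphi_z=\vphi_{\re z}$ and $H_z=H_{\vphi_z}$.

\smallskip
{\bf Step 1:} A first variation.
Let $z\mapsto s_z\in R_m$ be bounded and holomorphic on the strip, with $m>0$, and put $h=|s_z|^2e^{-mu_z}$. We claim that for $j\ge2$ and all small $\delta\ge0$,
\begin{equation}\label{eq-subh}
H_z(s_z)-\delta H_z(s_z^j)=\int_X(h-\delta h^j)\,d\mu_{\vphi_z}\quad\text{is subharmonic in } z.
\end{equation}
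Write $h=e^{m(\beta_z-\vphi_z)}$, where $\beta_z=\vphi_\circ+\frac1m\log|s_z|^2$ is psh in all variables. Since $h$ is bounded, for small $\delta$ the function $f(x)=e^{mx}-\delta e^{jmx}$ is convex and increasing on a half-line $x\le x_0$ containing all values of $\beta_z-\vphi_z$. Extend $f$ by its tangent line beyond $x_0$. For small $\ep>0$, the function $(x,y)\mapsto x+\ep f(y-x)$ is convex and increasing in each variable. Hence $\vphi_z+\ep(h-\delta h^j)$ is a psh path. Because $\mu_{\vphi_z}$ has mass one,
\[
\bfL\big(\vphi_z+\ep(h-\delta h^j)\big)=\ep\int_X(h-\delta h^j)\,d\mu_{\vphi_z}+O(\ep^2)
\]
uniformly in $z$. The left side is subharmonic by Theorem \ref{thm-BP}. Dividing by $\ep$ and letting $\ep\to0$ proves \eqref{eq-subh}.

\smallskip
{\bf Step 2:} The norms are flat.
Let $Q_m$ be the $H_0$-self-adjoint operator on $R_m$ with $H_1(s)=H_0(e^{-Q_m}s)$, and put $s_z=e^{zQ_m}s$. By \eqref{eq-subh} with $\delta=0$, the bounded continuous function $H_z(s_z)$ is subharmonic. It equals $H_0(s)$ on the boundary of the strip, so $H_z(e^{zQ_m}s)\le H_0(s)$. By Theorem \ref{thm-BP} the same argument applies to the dual forms, and gives the opposite inequality. Thus
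\begin{equation}\label{eq-flat}
H_z(e^{zQ_m}s)=H_0(s),\qquad s\in R_m .
\end{equation}

\smallskip
{\bf Step 3:} Parallel transport is multiplicative.
Take $m=m_0$ and $s_z=e^{zQ_m}s$. By \eqref{eq-subh} and \eqref{eq-flat}, $H_z(s_z^j)$ is superharmonic. By \eqref{eq-flat} in degree $jm$, it equals $H_0(c(z))$ for the entire function $c(z)=e^{-zQ_{jm}}s_z^j$. The Laplacian of $H_0(c(z))$ is $4H_0(c'(z))$, so $c$ is constant:
\[
(e^{zQ_m}s)^j=e^{zQ_{jm}}(s^j).
\]
Powers span $\mathrm{Sym}^jR_m$, so the surjection $\mathrm{Sym}^jR_m\to R_{jm}$ intertwines the two actions. The operators $e^{zQ_{jm}}$ therefore form automorphisms of the ring $\bigoplus_jR_{jm}$. They are the pullbacks by a holomorphic one-parameter group $\{\sigma_z\}_{z\in\bC}$ of automorphisms of $(X,mL)$.

\smallskip
{\bf Step 4:} The norms determine the metric and the measure.
Given a bounded metric $\vphi$ and a probability measure $\mu$ on $X$, lift $\mu$ to the $S^1$-invariant measure on the unit circle bundle of $\vphi$ in the cone $\mathrm{Spec}\bigoplus_jR_{jm}$. The lift has compact support. By Stone-Weierstrass it is determined by the integrals of the functions $s\overline{s'}$, that is, by the $L^2$ forms of $(\vphi,\mu)$ on all $R_{jm}$. In turn it determines $\mu$, and it determines $\vphi$ almost everywhere for $\mu$. By \eqref{eq-flat}, the pairs $(\vphi_z,\mu_{\vphi_z})$ and $(\sigma_z^*\vphi_0,\sigma_z^*\mu_{\vphi_0})$ have the same $L^2$ forms. Hence
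\[
\sigma_z^*\vphi_0=\vphi_z,\qquad \sigma_z^*\mu_{\vphi_0}=\mu_{\vphi_z}.
\]
So $\sigma_z$ preserves $e^{\vphi}\mu_\vphi$, which is independent of $\vphi$. This holds for $z$ in the strip, and thus for all $z\in\bC$. Taking curvature on $X^{\rm reg}$, we see that $\sigma_z$ preserves $[D]+\Theta$. This current charges only countably many prime divisors, so the connected group $\{\sigma_z\}$ preserves each component of $D$. It therefore preserves $\psi$. Its generator $\xi$ thus has $\xi(\psi)=0$, and so $\iota_\xi\Theta=0$. Finally, $Q_m$ commutes with $T$ because $H_0$ and $H_1$ are $T$-invariant.
\end{proof}

\begin{corollary}\label{cor-unique}
Suppose that $\bX$ has a $g$-soliton. Then $\Fut=0$, and there is a $K$-invariant $g$-soliton. If $\bG$ contains a maximal torus of $\Aut_T$, then the $K$-invariant $g$-solitons form one $\bT$-orbit.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-min}, $\bfD$ is bounded below, so the homomorphism $\Fut$ vanishes. Along the geodesic between two $g$-solitons, $\bfD$ is convex and minimal at both ends, hence constant. So $\bfL$ is affine, hence zero, and Proposition \ref{prop-flat} applies.

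Let $\Sigma$ be the set of forms $H_\vphi$ on $R_{m_0}$, where $\vphi$ runs over all $g$-solitons. By the proposition, $H_\vphi$ determines $\vphi$. By the proposition and \eqref{eq-equiv}, for every $g$-soliton $\vphi$ we have
\begin{equation}\label{eq-Sigma}
\Sigma=\{H_\vphi(e^{-Q}\,\cdot\,):\ Q\in\mathfrak p_\vphi\},
\end{equation}
where $\mathfrak p_\vphi$ is the real vector space of $H_\vphi$-self-adjoint elements of $\aut_T$. So $\Sigma$ is a closed, geodesically convex, $K$-invariant subset of the symmetric space of positive Hermitian forms. By Cartan's fixed point theorem $K$ fixes a point of $\Sigma$, and the corresponding $g$-soliton is $K$-invariant.

The vector field $\xi$ joining two $K$-invariant $g$-solitons is semisimple. It commutes with $K$ by the uniqueness of $Q$, hence with $\bG$. If $\bG$ contains a maximal torus, then $\xi$ is tangent to that torus by maximality. So $\xi$ is a central element of $\mathrm{Lie}\,\bG$.
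\end{proof}

\subsection{Destabilizing rays and the analytic criterion}

\begin{definition}
$\bfD$ is \emph{$\bG$-coercive} if $\Fut|_\bT=0$ and $\bfL\ge\bfF_\gamma-C$ on $\mcE^1_{T\times K}$ for some $\gamma\in(0,1)$ and $C>0$. The inequality can also be written $\bfD\ge\gamma(\Lam_\bT-\bfE_g)-C$.
\end{definition}

\begin{proposition}\label{prop-ray}
Suppose that $\Fut|_\bT=0$ and that $\bfD$ is not $\bG$-coercive. Let $\vphi_*\in\mcE^1_{T\times K}$ be bounded, with $\vphi_*\ge\vphi_\circ$. Then there is a $T\times K$-invariant ray with $\vphi_t\le\vphi_0=\vphi_*$ and
\begin{equation}\label{eq-ray}
\bfL(\vphi_t)\le\bfL(\vphi_*)-t,\qquad \bfE_g(\vphi_t)\ge\bfE_g(\vphi_*)-t,\qquad \Lam_\bT(\vphi_t)\ge-1 .
\end{equation}
\end{proposition}

\begin{proof}
Choose normalized metrics $\vphi^j=\vphi_\circ+u^j$ with $\bfL(\vphi^j)<\bfF_{1/j}(\vphi^j)-j$, and put $r_j=-\bfE_g(\vphi^j)\ge0$. Then
\[
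\bfL(\vphi^j)<-(1-1/j)r_j-j,
\]
so $r_j\to\infty$ by (P4). With $a$ as in Lemma \ref{lem-MT}, put $\tilde u^j=\max\{u^j,-ar_j\}$ and $\tilde\vphi^j=\vphi_\circ+\tilde u^j$. Since $e^{-u^j}\le e^{-\tilde u^j}+e^{-2u^j-ar_j}$ and $\tilde u^j\le0$, that lemma gives
\[
\int e^{-u^j}d\mu_\circ\le\int e^{-\tilde u^j}d\mu_\circ+C\le(1+C)\int e^{-\tilde u^j}d\mu_\circ .
\]
Hence $\bfL(\tilde\vphi^j)\le-r_j+o(r_j)$, while $\bfE_g(\tilde\vphi^j)\ge-r_j$ by monotonicity.

Let $\{\vphi^j_t\}_{0\le t\le r_j}$ be the geodesic from $\vphi_*$ to $\tilde\vphi^j$. Along it $\bfL$ is convex and $\bfE_g$ is affine, so for fixed $t$ the first two inequalities of \eqref{eq-ray} hold up to $o(1)$. The third holds because $\vphi^j\le\tilde\vphi^j\le\vphi^j_t\le\vphi_*$ and $\Lam_\bT$ is increasing. These geodesics are uniformly Lipschitz. By Arzel\`a-Ascoli a subsequence converges to a ray, in $L^1$ for each $t$. The three inequalities pass to the limit: $\bfL$ is continuous by dominated convergence, $\bfE_g$ is upper semicontinuous, and $\Lam_\bT$ is an infimum of continuous functionals.
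\end{proof}

\begin{theorem}\label{thm-analytic}
If $\bfD$ is $\bG$-coercive, then $\bX$ has a $g$-soliton. The converse holds if $\bG$ contains a maximal torus of $\Aut_T$.
\end{theorem}

\begin{proof}
Suppose that $\bfD$ is $\bG$-coercive. Along a normalized minimizing sequence in $\mcE^1_{T\times K}$, $\bfE_g$ is bounded below. By (P1) and (P4) a subsequence converges to a minimizer, and Lemma \ref{lem-min} gives a $g$-soliton.

For the converse, let $\vphi$ be a $K$-invariant $g$-soliton, given by Corollary \ref{cor-unique}. Choose a constant $c$ with $\vphi_*=\vphi+c\ge\vphi_\circ$. If $\bfD$ is not $\bG$-coercive, take the ray of Proposition \ref{prop-ray}. Then $\bfD(\vphi_t)\le\bfD(\vphi_*)=\min\bfD$, so the first two inequalities in \eqref{eq-ray} are equalities. Hence $\vphi_t+t-c$ is a $K$-invariant $g$-soliton, and it lies in the $\bT$-orbit of $\vphi$. This gives $-1\le\Lam_\bT(\vphi_t)=\Lam_\bT(\vphi)+c-t$, which is false for large $t$.
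\end{proof}

\section{Non-Archimedean functionals and slope formulas}\label{sec-NA}

\subsection{The slope of $\bfL$ along a ray}
For a ray $\{\vphi_t\}$ with Lipschitz constant $b$, set
\[
\hat u_c=\inf_{t>0}(u_t-ct),\qquad c\in\bR .
\]
By Kiselman's minimum principle \cite{Kis78}, $\vphi_\circ+\hat u_c$ is psh or identically $-\infty$. The function $\hat u_c$ is decreasing and concave in $c$, and equals $u_0$ for $c\le-b$. For a valuation $v$ put
\[
u^\NA(v)=\sup\{c-v(\hat u_c):\ \hat u_c\not\equiv-\infty\}.
\]
For $v=\alpha\,\ord_F$ this is finite and convex in $\alpha$. So the infima over $v$ below do not change if $\alpha$ is required to be rational.

\begin{lemma}[cf.\ \cite{BBJ21,DZ24}]\label{lem-Lslope}
For every ray, $\displaystyle\lim_{t\to\infty}t^{-1}\bfL(\vphi_t)=\inf_v\big(A(v)+u^\NA(v)\big)$.
\end{lemma}

\begin{proof}
The limit exists by convexity. The Lipschitz bound gives
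\[
e^{ct-u_t}\le e^{-\hat u_c}\le e^{b+|c|}\int_0^\infty e^{ct'-u_{t'}}dt' .
\]
Integrating over $X$ shows that the limit is $c_0=\sup\{c: e^{-\hat u_c}\in L^1(\mu_\circ)\}\ge-b$. Let $\ell$ be the infimum in the statement. If $c<c_0$, then $v(\hat u_c)\le A(v)$ for all $v$ by Theorem \ref{thm-val}, so $\ell\ge c$. Hence $\ell\ge c_0$.

Conversely, let $-b<c<\ell$. The trivial valuation shows that $\hat u_{c'}\not\equiv-\infty$ for some $c'>c$. Given $F$, the function $\nu(c')=\ord_F(\hat u_{c'})$ is convex, finite near $c$, and zero at $-b$. If $\nu(c)>0$, it has a supporting line at $c$ of some slope $p>0$. For $v=p^{-1}\ord_F$ we then have $u^\NA(v)=c-\nu(c)/p$, and $A(v)+u^\NA(v)>c$ gives $A(F)>\nu(c)$. By Theorem \ref{thm-val}, $e^{-\theta\hat u_c}$ is integrable for $0<\theta<1$. Concavity gives $\hat u_{\theta c-(1-\theta)b}\ge\theta\hat u_c+(1-\theta)u_0$. Letting $\theta\to1$, we get $c_0\ge c$.
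\end{proof}

\subsection{Test configurations}
Up to pullback, which changes none of the invariants below, equivariant test configurations are described as follows \cite[\S2]{BHJ17}. Take a $T\times K$-invariant decreasing $\bZ$-filtration $\mcF$ of some $R_m$. Choose a compatible basis $\{s_i\}$, orthonormal for an invariant inner product and consisting of weight vectors for $T$ and $\bT$. Thus
\[
\mcF^\lambda=\mathrm{span}\{s_i:\lambda_i\ge\lambda\},\qquad \sigma_\xi^*s_i=e^{\la w_i,\xi\ra/2}s_i .
\]
The test configuration $\mcX\subset\bP^N\times\bC$ is the closure of the image of $X\times\bC^*$ under $(x,\tau)\mapsto([\tau^{-\lambda_i}s_i(x)],\tau)$, polarized by $\frac1m\mcO(1)$. We denote it by its non-Archimedean potential $\phi$, and attach to it a $T\times K$-invariant ray:
\begin{equation}\label{eq-FS}
\phi(v)=\frac1m\max_i\big(\lambda_i-v(s_i)\big),\qquad u_t=\frac1m\log\sum_ie^{\lambda_it}|s_i|^2 .
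\end{equation}
The twist $\phi_\xi$ by $\xi\in N_\bR$ has weights $\lambda_i^\xi=\lambda_i+\la w_i,\xi\ra$ and ray $\sigma_{t\xi}^*\vphi_t$. Let $\omega$ be $1/m$ times the Fubini-Study form of $\bP^N$, with moment map $\bfm$ for $T$. The invariants of \cite{HL23} are
\begin{gather*}
\bfE_g^\NA(\phi_\xi)=\int_{[\mcX_0]}\frac{\sum_i\lambda_i^\xi|Z_i|^2}{m\sum_i|Z_i|^2}\,g(\bfm)\frac{\omega^n}{n!},\qquad
\Lam^\NA(\phi_\xi)=\frac1m\max_i\lambda_i^\xi,\\
\bfL^\NA(\phi)=\inf_v\big(A(v)+\phi(v)\big),\qquad \bfD^\NA=\bfL^\NA-\bfE_g^\NA,\\
\bfJ^\NA_{g,\bT}(\phi)=\inf_{\xi\in N_\bR}\big(\Lam^\NA-\bfE_g^\NA\big)(\phi_\xi).
\end{gather*}
(For $\Lam^\NA$ as an intersection number, see \cite[\S7]{BHJ17}.) If $\Fut|_\bT=0$, we also put $\Lam_\bT^\NA(\phi)=\inf_\xi\Lam^\NA(\phi_\xi)$ and $\bfF^\NA_\gamma=(1-\gamma)\bfE_g^\NA+\gamma\Lam_\bT^\NA$.

\begin{proposition}\label{prop-slope}
The slopes at infinity of $\bfE_g$ and $\Lam$ along $\sigma_{t\xi}^*\vphi_t$ are $\bfE_g^\NA(\phi_\xi)$ and $\Lam^\NA(\phi_\xi)$. The slope of $\bfL$ along $\vphi_t$ is $\bfL^\NA(\phi)$. If $\Fut|_\bT=0$, the slope of $\bfF_\gamma$ along $\vphi_t$ is $\bfF_\gamma^\NA(\phi)$.
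\end{proposition}

\begin{proof}
The derivative of $\bfE_g(\sigma^*_{t\xi}\vphi_t)$ is the integral defining $\bfE^\NA_g(\phi_\xi)$, taken over $\mcX_\tau$ with $\tau=e^{-t/2}$. The cycles $[\mcX_\tau]$ converge to $[\mcX_0]$, which settles $\bfE_g$. Uniformly in $t$ and $\xi$ we have
\[
\Lam(\sigma_\xi^*\vphi_t)=\tfrac1m\max_i\big(\lambda_it+\la w_i,\xi\ra\big)+O(1),
\]
which settles $\Lam$ and $\Lam_\bT$, and so $\bfF_\gamma$.

For $\bfL$, by Lemma \ref{lem-Lslope} it suffices to show that $u^\NA=\phi$. From $\hat u_{\lambda_i/m}\ge\frac1m\log|s_i|^2$ we get $u^\NA\ge\phi$. Let $v=\alpha\,\ord_F$ with $\alpha>0$, and work near a general point of $F=\{y=0\}$. Choosing $t=-\alpha^{-1}\log|y|^2$ in the definition of $\hat u_c$ gives
\[
\hat u_c\le\alpha^{-1}(c-\phi(v))\log|y|^2+O(1).
\]
Hence $c-v(\hat u_c)\le\phi(v)$. For trivial $v$, note that $\hat u_c\equiv-\infty$ when $c>\max_i\lambda_i/m$.
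\end{proof}

In particular $\bfJ^\NA_{g,\bT}\ge0$, so we may always take $\gamma<1$ in \eqref{eq-stable}.

\begin{corollary}\label{cor-monotone}
If \eqref{eq-stable} holds for the product test configurations defined by $\mathrm{Hom}(\bC^*,\bT)$, then $\Fut|_\bT=0$. If $\Fut|_\bT=0$, then \eqref{eq-stable} is the inequality $\bfL^\NA(\phi)\ge\bfF_\gamma^\NA(\phi)$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop-slope}, the product configuration of an integral $\xi$ has $\bfD^\NA=\Fut(\sigma_\xi)$. This is linear in $\xi$ and nonnegative, hence zero. If $\Fut|_\bT=0$, then $\bfE^\NA_g(\phi_\xi)=\bfE_g^\NA(\phi)$, so $\bfJ^\NA_{g,\bT}=\Lam^\NA_\bT-\bfE_g^\NA$.
\end{proof}

\section{Yau-Tian-Donaldson correspondence for $g$-solitons}\label{sec-YTD}

We use Demailly's approximation in the following form.

\begin{lemma}\label{lem-Bergman}
There are $k>0$ and a nonzero $s_\circ\in R_k$, a weight vector for $T$ and $\bT$, with the following property. Let $\vphi_\circ+u$ be a $T\times K$-invariant psh metric, and let $\{f_j\}$ be a basis of
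\[
W_m(u)=\Big\{s\in R_{m+k}:\ \int_Y|s|^2e^{-mu}dV<\infty\Big\}.
\]
Then $|s_\circ|^2e^{mu}\le C\sum_j|f_j|^2$, with $C$ depending on $m$, $u$ and the basis.
\end{lemma}

\begin{proof}
We may take the basis orthonormal. Since $\pi^*L$ is big, $k\pi^*L-M_0$ has a nonzero section $e$ for some $k$. Let $s_\circ$ be the product of $e$ with a nonzero section of $M_0$. Apply Theorem \ref{thm-OT} to $m\pi^*L$ at a point $y$ with $u(y)>-\infty$, and multiply the resulting section by $e$. We get $s\in W_m(u)$, of norm bounded independently of $y$, with $|s(y)|^2\ge|s_\circ(y)|^2e^{mu(y)}$. This proves the inequality. Both $u$ and $\sum|f_j|^2$ are invariant under the compact torus $T\times(\bT\cap K)$. Averaging over it, we may replace $s_\circ$ by one of its nonzero weight components.
\end{proof}

\begin{proposition}\label{prop-approx}
Suppose that $\Fut|_\bT=0$. Let $\{\vphi_t\}$ be a $T\times K$-invariant ray with $\vphi_t\le\vphi_0=\vphi_\circ$ and $\Lam_\bT(\vphi_t)\ge-1$. Then there are equivariant test configurations $\phi_m$ of $(X,L)$ such that, as $m\to\infty$,
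\[
\bfL^\NA(\phi_m)\le\lim_{t\to\infty}\frac{\bfL(\vphi_t)}t+o(1),\qquad
\bfE^\NA_g(\phi_m)\ge\bfE_g(\vphi_1)-o(1),\qquad
\Lam_\bT^\NA(\phi_m)\ge-o(1).
\]
\end{proposition}

\begin{proof}
{\bf Step 1:} Construction.
Let $b$ be an integer Lipschitz constant of the ray. Define an invariant filtration of $R_{m+k}$ by
\[
\mcF^\lambda=W_m(\hat u_{\lambda/m}),\qquad\lambda\in\bZ,
\]
with $W_m(-\infty)=0$. It is all of $R_{m+k}$ for $\lambda\le-bm$, and zero for $\lambda>0$. Let $\phi_m$ be its test configuration and $u^m_t$ its ray \eqref{eq-FS}. Put $\ep=k/(m+k)$ and $\rho=\frac1k\log|s_\circ|^2$, and scale $s_\circ$ so that $\rho\le-b$.

For $-bm\le\lambda\le0$ and $t\ge0$, Lemma \ref{lem-Bergman} gives
\[
k\rho+m\hat u_{\lambda/m}+\lambda t\le(m+k)u_t^m+C_m .
\]
By Legendre duality, $u_t=\sup_{-b\le c\le0}(\hat u_c+ct)$. Since $\hat u_c$ decreases in $c$, it follows that $mu_t\le\max_\lambda(m\hat u_{\lambda/m}+\lambda t)+t$. Also, all weights of $\mcF$ are at least $-bm$. After enlarging $C_m$ we obtain
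\begin{equation}\label{eq-lower}
u^m_t\ge(1-\ep)u_t+\ep\rho-\ep t-C_m,\qquad u_t^m\ge-bt-C_m .
\end{equation}

\smallskip
{\bf Step 2:} The functional $\bfL^\NA$.
Let $0\ne s\in\mcF^\lambda$ and $v=\alpha\,\ord_F$. Integrability of $|s|^2e^{-m\hat u_{\lambda/m}}dV$ near a general point of $F$ gives $v(s)+A_Y(v)\ge m\,v(\hat u_{\lambda/m})$, where $A_Y$ is the log discrepancy on $Y$. Hence
\[
(m+k)\phi_m(v)\le m\,u^\NA(v)+A_Y(v).
\]
So $\limsup_m\bfL^\NA(\phi_m)\le A(v)+u^\NA(v)$ for every $v$, and Lemma \ref{lem-Lslope} gives the first estimate.

\smallskip
{\bf Step 3:} The energy.
Put $w^\ep_t=\max\{(1-\ep)u_t+\ep\rho,\,-bt\}$. Then $\vphi_\circ+w_t^\ep$ is a $T$-invariant ray starting at $\vphi_\circ$, and $u^m_t\ge w^\ep_t-\ep t-C_m$ by \eqref{eq-lower}. Since $\bfE_g$ is increasing, and convex along rays,
\[
\bfE_g^\NA(\phi_m)+\ep\ge\lim_{t\to\infty}t^{-1}\bfE_g(\vphi_\circ+w^\ep_t)\ge\bfE_g(\vphi_\circ+w_1^\ep).
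\]
As $\rho\le-b\le u_1$, the functions $w_1^\ep$ increase almost everywhere to $u_1$ when $\ep\downarrow0$. So the right side tends to $\bfE_g(\vphi_1)$.

\smallskip
{\bf Step 4:} The twists.
View \eqref{eq-lower} as inequalities of metrics, pull them back by $\sigma_{t\xi}$, and apply $\Lam$. By (P4), $\Lam$ is affine up to a bounded error. We have $\Lam(\sigma_{t\xi}^*\vphi_t)\ge-1$. Since $s_\circ$ is a weight vector, $\sigma_{t\xi}$ changes $\vphi_\circ+\rho$ by a constant of size $O(t|\xi|)$. Taking slopes and using \eqref{eq-kappa}, we get
\[
\Lam^\NA(\phi_{m,\xi})\ge-\ep(1+C|\xi|),\qquad \Lam^\NA(\phi_{m,\xi})\ge\kappa|\xi|-b,
\]
with $C$ independent of $m$. Use the first bound for $|\xi|\le b/\kappa$ and the second otherwise. This gives $\Lam^\NA_\bT(\phi_m)\ge-\ep(1+Cb/\kappa)$.
\end{proof}

\begin{theorem}\label{thm-equiv}
$\bX$ is $\bG$-uniformly $g$-Ding-stable if and only if $\bfD$ is $\bG$-coercive.
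\end{theorem}

\begin{proof}
By Corollary \ref{cor-monotone}, stability means that $\Fut|_\bT=0$ and that $\bfL^\NA\ge\bfF^\NA_\gamma$ for some $\gamma\in(0,1)$. By Proposition \ref{prop-slope}, this follows from coercivity on taking slopes.

Suppose that $\bX$ is stable and $\bfD$ is not coercive. Take the ray of Proposition \ref{prop-ray} with $\vphi_*=\vphi_\circ$, and then the test configurations of Proposition \ref{prop-approx}. They satisfy
\[
-1+o(1)\ge\bfL^\NA(\phi_m)\ge(1-\gamma)\bfE_g^\NA(\phi_m)+\gamma\Lam^\NA_\bT(\phi_m)\ge-(1-\gamma)-o(1).
\]
This contradicts $\gamma>0$.
\end{proof}

Theorems \ref{thm-analytic} and \ref{thm-equiv} together prove parts (i) and (ii) of Theorem \ref{thm-main}.

\section{Reduction to special test configurations}\label{sec-special}

In this section $\psi=\frac1q\log\sum_j|e_j|^2$. We quote the following facts from birational geometry. A klt pair, projective over $\bC$ with relatively big log canonical divisor, has a finitely generated log canonical ring and a log canonical model \cite[Theorem 1.2]{BCHM10}. Discrepancies do not decrease on passing to this model \cite[\S3.8]{KM98}. The plt property lifts to finite covers that are \'etale in codimension one, and the reduced boundary of a plt pair is normal \cite[5.20, 5.51]{KM98}.

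\begin{proposition}\label{prop-special}
Let $\phi$ be an equivariant test configuration. There is a $(T_\bC\times\bG)$-invariant, $\bQ$-valued valuation $v$ such that
\begin{enumerate}
\item $A(v)+\phi(v)=\bfL^\NA(\phi)$;
\item the filtration $\{s: v(s)\ge\lambda\}$, $\lambda\in\bZ$, of the section ring defines a test configuration $\phi'$, and a normalized base change of $\phi'$ is special.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1:} Computing $\bfL^\NA$ on a resolution.
Let $\mathfrak a$ be the fractional ideal on $X\times\bC$ generated by the $\tau^{-\lambda_i}s_i$. Let $\mathfrak b$ be the integral closure of the ideal generated by the $e_j$. It is determined by $\psi$, so it is invariant under $T\times K$, hence under $T_\bC\times\bG$. Take a $(T_\bC\times\bG\times\bC^*)$-equivariant log resolution $p:\mcY\to X\times\bC$ of $D\times\bC$, $X\times0$, $\mathfrak a$ and $\mathfrak b$, carrying a $p$-ample exceptional divisor. Let $Z_{\mathfrak a}$ and $Z_{\mathfrak b}$ be the divisors of the two ideals on $\mcY$, and define $\mcB$ by
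\[
K_\mcY+\mcB=p^*(K_{X\times\bC}+D\times\bC+X\times0)+\tfrac1mZ_{\mathfrak a}+\tfrac1qZ_{\mathfrak b}.
\]
The horizontal coefficients of $\mcB$ are less than $1$, and they are nonnegative on non-exceptional divisors. Moreover
\begin{equation}\label{eq-semiample}
-(K_\mcY+\mcB)\sim_\bQ\big(p^*L-\tfrac1mZ_{\mathfrak a}\big)+\big(p^*B-\tfrac1qZ_{\mathfrak b}\big)
\end{equation}
is a sum of two semiample divisors.

The Gauss extension of a valuation $v$ is given by $\sum f_\lambda\tau^\lambda\mapsto\min(v(f_\lambda)+\lambda)$. By \cite[\S4]{BHJ17}, its log discrepancy for $(\mcY,\mcB)$ is $A(v)+\phi(v)$. By the same reference, if $\mcY_0=\sum d_iE_i$, then $d_i^{-1}\ord_{E_i}$ is the Gauss extension of a $\bQ$-valued valuation $v_i$. Each $v_i$ is invariant, because the group is connected. Put $\ell_i=A(v_i)+\phi(v_i)$ and $\ell=\min\ell_i$. The coefficient of $E_i$ in $\mcB$ is $1-d_i\ell_i$. So the simple normal crossing divisor $\mcB+\ell\mcY_0$ has coefficients at most $1$, and all its log discrepancies are nonnegative. Hence $\bfL^\NA(\phi)=\ell$.

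\smallskip
{\bf Step 2:} Choosing one component.
By \eqref{eq-semiample} there is a $\bQ$-divisor $Z$, supported on exceptional divisors and on $\mcY_0$, such that $-(K_\mcY+\mcB+Z)$ is ample. Perturb its coefficients $z_i$ along the $E_i$ so that the numbers $z_i/d_i$ are distinct. For small rational $\ep>0$, the minimum $c$ of $\ell_i-\ep z_i/d_i$ is attained at a single index, say $i=0$, and $\ell_0=\ell$. Put $v=v_0$, so that (1) holds. The divisor
\[
\mcB'=\mcB+\ep Z+c\,\mcY_0
\]
has coefficient $1$ along $E_0$ and all other coefficients less than $1$, and $-(K_\mcY+\mcB')$ is ample.

\smallskip
{\bf Step 3:} The log canonical model.
Choose a $\bQ$-divisor $\mcN\ge0$ whose components are exactly the exceptional divisors and the $E_i$, with $E_0$ omitted, such that $\mcB'+\mcN$ has coefficients in $(0,1)$ along them. Let $n_i$ be its coefficient along $E_i$. For small rational $\delta>0$, take a general effective $\mcH\sim_\bQ-(K_\mcY+\mcB')+\delta p^*L$ with small coefficients, and put $\Delta=\mcB'+\mcN+\mcH$. Then $(\mcY,\Delta)$ is plt, $\lfloor\Delta\rfloor=E_0$, and
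\[
K_\mcY+\Delta\sim_\bQ\delta p^*L+\mcN .
\]
Subtracting a small multiple of the principal divisor $\mcY_0$ makes the pair klt. So $(\mcY,\Delta)$ has a log canonical model $(\mcX',\Delta')$ over $\bC$.

For divisible $j$, the sections of $j(\delta p^*L+\mcN)$ are spanned by the $\tau^{-\lambda}s$, with $0\ne s\in R_{j\delta}$, that satisfy
\begin{equation}\label{eq-sections}
d_i(v_i(s)-\lambda)+jn_i\ge0\quad\text{for all }i.
\end{equation}
For $i=0$ this says $\lambda\le v(s)$, which implies $\lambda\le Cj\delta$ with $C$ depending only on $v$. Take $\delta$ so small that $Cd_i\delta<n_i$ for all $i\ne0$. The other inequalities in \eqref{eq-sections} then follow, and they are strict. So the log canonical ring is a Veronese subring of the Rees algebra of $v$, and $\mcX'$ is an ample equivariant test configuration $\phi'$ with the required filtration.

By strictness, each $E_i$ with $i\ne0$ lies in the stable base locus of $K_\mcY+\Delta$, and is contracted on $\mcX'$. Hence $\mcX'_0=d_0E_0'$, where $E'_0$ is the image of $E_0$. The only log canonical place $E_0$ is thus not contracted, so $(\mcX',\Delta')$ is plt. The normalized base change of $\mcX'$ by $\tau\mapsto\tau^{d_0}$ is \'etale in codimension one over $\mcX'$ and has reduced central fibre. That fibre is the reduced boundary of a plt pair, so it is normal. Being connected, it is a normal variety.
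\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} (iii)]
Product test configurations are special. By Corollary \ref{cor-monotone}, $\Fut|_\bT=0$, and $\bfL^\NA\ge\bfF^\NA_\gamma$ on equivariant special test configurations. Let $\phi$ be any equivariant test configuration, with data $(m,s_i,\lambda_i)$, and take $v$ and $\phi'$ from Proposition \ref{prop-special}. Base change only rescales the parameter of the ray, so $\bfL^\NA(\phi')\ge\bfF_\gamma^\NA(\phi')$.

By construction $\phi'(v)\le0$. By \eqref{eq-FS}, $v(s_i^j)\ge j(\lambda_i-m\phi(v))$. Describing $\phi'$ in degree $jm$ with $j$ divisible, we see that the two rays satisfy $u_t\le u'_t+\phi(v)t+C$. Since $\bfF_\gamma$ is increasing,
\[
\bfF_\gamma^\NA(\phi)\le\bfF^\NA_\gamma(\phi')+\phi(v)\le\bfL^\NA(\phi')+\phi(v)\le A(v)+\phi(v)=\bfL^\NA(\phi). \qedhere
\]
\end{proof}

\section{An example}\label{sec-example}

Let $X=\bP^2$, $D=0$ and $T=(S^1)^2$. On $B=\ep\,\mcO(1)$, with $\ep>0$ small and rational, take $\psi=\ep\max\{\log|z_1|^2,\alpha\log|z_2|^2\}$ in affine coordinates, with $\alpha\in(0,1)$ irrational. Then $\Aut_T=\{(e^{\alpha z},e^z):z\in\bC\}$, which is not algebraic and contains no copy of $\bC^*$. This is why we defined maximal tori through their Lie algebras. The next statement shows that such groups never occur for a stable $\bX$.

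\begin{proposition}
If $\bX$ is $\bG$-uniformly $g$-Ding-stable for some $\bG$, then $\Aut_T$ is a reductive algebraic group.
\end{proposition}

\begin{proof}
By Theorems \ref{thm-equiv} and \ref{thm-analytic} and Corollary \ref{cor-unique}, $\bfD$ is $\bG$-coercive, $\Fut=0$, and there is a $K$-invariant $g$-soliton $\vphi$. Since $\Aut_T$ preserves $\Sigma$, differentiating \eqref{eq-Sigma} shows that $\aut_T\subset\mathrm{End}(R_{m_0})$ is closed under taking $H_\vphi$-adjoints. So it is the sum of a semisimple algebra and of its center, and the center is spanned by self-adjoint elements $\zeta$. For such $\zeta$ the metrics $\sigma^*_{t\zeta}\vphi$ are $K$-invariant $g$-solitons, so $\Lam_\bT(\sigma_{t\zeta}^*\vphi)$ is bounded above by coercivity. We may take $\vphi_\circ$ to be the Fubini-Study metric of $H_\vphi$, up to a constant. The proof of \eqref{eq-kappa} then applies on $\bR\zeta+N_\bR$, and forces $\zeta\in N_\bR$. Thus $\Aut_T$ is generated by a connected semisimple group and $\bT$, so it is algebraic. It is reductive because its Lie algebra is closed under adjoints.
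\end{proof}

\end{document}
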